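\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}[lemma]
\newenvironment{claimproof}{\begin{proof}[Proof of the Claim]}{\end{proof}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calp}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tp}{top}

\title{Region Intersection Graphs have Optimal Padded Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is a \defn{region intersection graph} over a graph $F$ if the vertices of $G$ can be represented by connected subsets of $V(F)$, two vertices being adjacent exactly when their sets meet. A \defn{$(\beta,\delta,\Delta)$-padded decomposition} of a finite metric space is a random partition into parts of diameter at most $\Delta$ in which, for every $\gamma\le\delta$, each ball of radius $\gamma\Delta$ is left uncut with probability at least $e^{-\beta\gamma}$.

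We prove that if $F$ has no $K_h$ minor, then for all non-negative vertex weights and all $\Delta>0$, the shortest-path metric of $G$ has an $(O(\log h),\Omega(1),\Delta)$-padded decomposition. The order of $\beta$ is best possible. Lee [ITCS, 2017] claimed this statement with $\beta=O(h^2)$, but his proof contains an error. Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak [arXiv, 2026] recovered $\beta=O(h^2)$ with $\delta=\Omega(1/h)$, left Lee's claim open, and conjectured that $\beta=O(\log h)$ and $\delta=\Omega(1)$ are attainable for all graphs that exclude the $1$-subdivision of $K_h$ as an induced minor. Our theorem establishes Lee's claim with an exponentially smaller $\beta$, and proves the conjecture for region intersection graphs.

The theorem follows from a deterministic one. At every scale, $G$ can be colored with $h^{O(1)}$ colors so that the diameter of each monochromatic cluster is at most an \emph{absolute} constant times the scale.
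\end{abstract}

\section{Introduction}

Let $(X,d)$ be a finite metric space, where distinct points may be at distance zero, and let $B(x,r)$ be the set of points at distance at most $r$ from $x$. A \defn{$(\beta,\delta,\Delta)$-padded decomposition} of $X$ is a random partition $\calp$ of $X$ into parts of diameter at most $\Delta$ such that
\[
\Pr\bigl[B(x,\gamma\Delta)\subseteq \calp(x)\bigr]\ \ge\ e^{-\beta\gamma}
\qquad\text{for all $x\in X$ and $\gamma\in[0,\delta]$,}
\]
where $\calp(x)$ is the part containing $x$. The space is \defn{$(\beta,\delta)$-decomposable} if it has such a decomposition for every $\Delta>0$. Padded decompositions are a standard route to flow--cut inequalities and metric embeddings, and the \defn{padding parameter} $\beta$ determines the quality of the resulting bounds.

For edge-weighted $K_h$-minor-free graphs the right value of $\beta$ is known. The method of Klein, Plotkin, and Rao~\cite{KPR} gives $O(h^3)$. This was lowered to $O(h^2)$ by Fakcharoenphol and Talwar~\cite{FT}, to $O(h)$ by Abraham et al.~\cite{AGGNT}, and to the optimal $O(\log h)$ by Conroy and Filtser~\cite{CF}.

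Lee~\cite{Lee} introduced a dense generalization of these graphs. A graph $G$ is a \defn{region intersection graph} over a \defn{host} graph $F$ if there are non-empty connected sets $R_v\subseteq V(F)$, for $v\in V(G)$, such that distinct $u,v$ are adjacent if and only if $R_u\cap R_v\neq\emptyset$. Planar hosts give exactly the string graphs. In this setting the weights are on the vertices. Given $w\colon V(G)\to\mathbb R_{\ge0}$, the \defn{endpoint-light} metric $d_w$ is the shortest-path metric in which an edge $uv$ has length $(w(u)+w(v))/2$. In the \defn{endpoint-heavy} metric $\bar d_w$, the length of a path with at least one edge is the total weight of its vertices. Thus $d_w\le \bar d_w\le 2d_w$.

For region intersection graphs over $K_h$-minor-free hosts, the following is known.
\begin{itemize}
\item Lee~\cite{Lee} claimed that $d_w$ is $(O(h^2),\Omega(1))$-decomposable, and based his separator theorem on this. An error in the proof was found in 2024; see~\cite{DRSW} for an account.
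\item Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak~\cite{DRSW} proved the separator theorem by another method. They also showed that both metrics are $(O(h^2),\Omega(1/h))$-decomposable. They left Lee's claim itself open, and conjectured that $d_w$ is even $(O(\log h),\Omega(1))$-decomposable whenever $G$ excludes the $1$-subdivision of $K_h$ as an induced minor. Region intersection graphs over $K_h$-minor-free hosts have this property.
\item Unweighted string graphs are quasi-isometric to planar graphs~\cite{CCTZ,Davies}. This does not help with weights, because vertex-weighted string graphs do not embed into planar graphs with bounded distortion~\cite{DRSW}.
\item Graphs excluding an induced minor have bounded asymptotic dimension~\cite{HIMW}. That notion does not control how the diameter of the clusters depends on the excluded graph, and this dependence is what determines $\beta$ and $\delta$.
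\end{itemize}

We show that Lee's claim is true, and that the padding parameter is no worse than for the hosts themselves.

\begin{theorem}\label{thm:padded}
Let $h\ge2$, let $G$ be a connected region intersection graph over a $K_h$-minor-free graph, and let $w\colon V(G)\to\mathbb R_{\ge0}$. Then $d_w$ and $\bar d_w$ are $(O(\log h),\Omega(1))$-decomposable, with absolute implied constants.
\end{theorem}

The bound on $\beta$ cannot be improved (Proposition~\ref{prop:lower}). The main work is in the next theorem, which involves no randomness. For $\rho>0$, a \defn{$\rho$-cluster} of a subset $A$ of a metric space is a component of the graph on $A$ in which two points are adjacent when their distance is at most $\rho$.

\begin{theorem}\label{thm:coloring}
There is a polynomial $p$ with the following property. Let $G$ and $w$ be as in Theorem~\ref{thm:padded}, and let $\rho>0$. Then $V(G)$ can be colored with $p(h)$ colors so that, in the metric $d_w$, every $\rho$-cluster of every color class has diameter at most $604\rho$.
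\end{theorem}

The value $604$ is not optimized. What matters is that it does not depend on $h$, since the padding parameter pays linearly for the diameter but only logarithmically for the number of colors.

Two comments on the scope of these results. First, Theorem~\ref{thm:padded} proves the conjecture of~\cite{DRSW} only for region intersection graphs. Some graphs that exclude an induced minor have no representation over a minor-free host~\cite{BH}, and for the full class the conjecture remains open. Second, an edge-weighted $K_h$-minor-free graph becomes a vertex-weighted region intersection graph when its edges are subdivided. So Theorem~\ref{thm:padded} contains the $O(\log h)$ bound of~\cite{CF}. We do not use that bound, but, unlike~\cite{CF}, we rely on the Graph Minor Structure Theorem.

\paragraph{Consequences.}
Given a list of pairs of distinct vertices, a \defn{vertex multicut} is a vertex set that meets every path joining a listed pair. A \defn{fractional vertex multicut} is a non-negative weighting of the vertices that gives every such path total weight at least $1$.

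\begin{corollary}\label{cor:apps}
Let $h\ge 2$ and let $G$ be a connected $n$-vertex region intersection graph over a $K_h$-minor-free graph.
\begin{enumerate}
\item For all non-negative vertex costs and all lists of pairs, the minimum cost of a vertex multicut is at most $O(\log h)$ times the minimum cost of a fractional vertex multicut.
\item For every $w$, the metric $d_w$ embeds into Euclidean space with distortion $O(\sqrt{\log h\cdot\log n})$.
\end{enumerate}
\end{corollary}

\paragraph{Proof Overview.}
The argument of~\cite{CF} uses a decomposition in which successive layers are separated by buffers of width about $\Delta/h$, so that a short path crosses few of them. In a region intersection graph one region can cross any number of such buffers at a fixed price. We therefore use the structure theorem of Robertson and Seymour~\cite{RS}, with the polynomial bounds of Gorsky, Seweryn, and Wiederrecht~\cite{GSW}. The general plan is to treat surfaces by layering and clique-sums by induction on the adhesion. It is the plan used by Bonamy et al.~\cite{BBEGLPS} and Liu~\cite{Liu} for the asymptotic and Assouad--Nagata dimension of minor-free graphs. Their aim is to keep the number of colors absolute while the diameter depends on $h$. We need the opposite, and we need it for regions.

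There are two main ingredients. The first, Lemma~\ref{lem:glue}, combines colorings along a tree decomposition whose adhesion sets are covered by $k$ balls. It multiplies the number of colors by $O(k)$ and does not increase the diameter at all. It works in rounds, each of which removes one ball from every adhesion set. Rounds that lower the width in this way appear in the work of Filtser et al.~\cite{FFIKLMZ} on bounded treewidth, and in~\cite{CF}.

The second, Lemma~\ref{lem:surface}, concerns a graph on a surface in which each vertex is given a path to a fixed root. It finds a tree decomposition whose bags are covered by few of these paths. This is well known when the paths form a tree~\cite{Eppstein}. Our paths follow chains of regions and may cross one another, so the lemma has to hold for arbitrary paths. We prove it by adapting the use of Sperner's lemma in~\cite{PS,DJMMUW}.

\paragraph{Paper Organization.}
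Section~\ref{sec:prelim} fixes notation and states the structure theorem. Sections~\ref{sec:glue} and~\ref{sec:surface} prove the two ingredients. Section~\ref{sec:almost} treats almost-embeddable hosts, and Section~\ref{sec:main} proves Theorem~\ref{thm:coloring}. Section~\ref{sec:padded} derives Theorem~\ref{thm:padded}, Corollary~\ref{cor:apps} and the lower bound. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries and notation}\label{sec:prelim}

Graphs are finite and simple. For a graph $\Gamma$ and $S\subseteq V(\Gamma)$, we write $N^r_\Gamma[S]$ for the set of vertices at distance at most $r$ from $S$, and $N_\Gamma[S]$ when $r=1$. A \defn{ball of radius $r$} is a set $N^r_\Gamma[x]$ with $x\in V(\Gamma)$. A set is \defn{$(k,r)$-coverable} in $\Gamma$ if it is contained in the union of at most $k$ balls of radius $r$. Disjoint sets are \defn{adjacent} if some edge joins them, and \defn{anticomplete} otherwise.

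A set $U\subseteq V(\Gamma)$ is \defn{$(m,c)$-colorable} in $\Gamma$ if it can be colored with $m$ colors so that any two vertices in the same monochromatic component of $\Gamma[U]$ are at distance at most $c$ in $\Gamma$. Note that the distance is measured in all of $\Gamma$. We use the following immediate facts without further mention.
\begin{itemize}
\item Subsets of $(m,c)$-colorable sets are $(m,c)$-colorable.
\item A union of pairwise anticomplete $(m,c)$-colorable sets is $(m,c)$-colorable.
\item The union of an $(m,c)$-colorable set and an $(m',c)$-colorable set is $(m+m',c)$-colorable.
\item A $(k,r)$-coverable set is $(k,2r)$-colorable.
\end{itemize}

We denote a tree decomposition by $(T,\chi)$, where $\chi(t)$ is the bag of the node $t$. Its \defn{adhesion sets} are the sets $\chi(s)\cap\chi(t)$ for $st\in E(T)$. The \defn{torso} at $t$ is obtained from the subgraph induced by $\chi(t)$ by turning $\chi(s)\cap\chi(t)$ into a clique for each neighbor $s$ of $t$. If $C$ is a non-empty connected vertex set, then three standard facts hold. The nodes whose bags meet $C$ form a subtree. If $C$ meets the bags of two adjacent nodes, then it meets their intersection. Finally, $C\cap\chi(t)$ is empty or connected in the torso at $t$.

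A \defn{region system} on a graph $F$ is a family $\calr$ of non-empty connected subsets of $V(F)$, called \defn{regions}. Its \defn{point graph} has vertex set $V(F)$, with two distinct vertices adjacent when some region contains both. Every ball of the point graph is connected in $F$.

\begin{lemma}\label{lem:lift}
Let $\Gamma$ be the point graph of a region system on $F$, and let $(T,\chi)$ be a tree decomposition of $F$. Put $\chi^+(t)=N_\Gamma[\chi(t)]$. Then $(T,\chi^+)$ is a tree decomposition of $\Gamma$, and $\chi^+(s)\cap\chi^+(t)\subseteq N_\Gamma[\chi(s)\cap\chi(t)]$ for every $st\in E(T)$.
\end{lemma}
\begin{proof}
If $x\in\chi(t)$, then $\chi^+(t)$ contains both ends of every edge of $\Gamma$ at $x$. Moreover, $x\in\chi^+(t)$ if and only if $N_\Gamma[x]$ meets $\chi(t)$. As $N_\Gamma[x]$ is connected in $F$, the nodes with this property form a subtree. If $N_\Gamma[x]$ meets both $\chi(s)$ and $\chi(t)$, where $st\in E(T)$, then it meets $\chi(s)\cap\chi(t)$.
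\end{proof}

A graph $F$ is \defn{$k$-almost-embeddable} if there is a set $A$ of at most $k$ vertices, the \defn{apices}, such that $F-A=F_0\cup F_1\cup\dots\cup F_b$, where $b\le k$ and the following hold.
\begin{itemize}
\item $F_0$ is embedded in a surface of Euler genus at most $k$.
\item The graphs $F_1,\dots,F_b$, the \defn{vortices}, are pairwise vertex-disjoint. There are disjoint closed discs $D_1,\dots,D_b$ in the surface such that $D_i$ meets the drawing of $F_0$ exactly in the non-empty set $V(F_0)\cap V(F_i)$, which lies on the boundary of $D_i$.
\item For each $i$, the vertices of $V(F_0)\cap V(F_i)$ can be listed as $x_1,\dots,x_\ell$, in their order around $D_i$, so that $F_i$ has a path decomposition $(X_{x_1},\dots,X_{x_\ell})$ with $x_j\in X_{x_j}$ and $|X_{x_j}|\le k$ for all $j$.
\end{itemize}
We use the following theorem of Gorsky, Seweryn, and Wiederrecht~\cite{GSW}, which is the structure theorem of~\cite{RS} with polynomial bounds.

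\begin{proposition}\label{prop:gmst}
There is a polynomial $\kappa$ such that every $K_h$-minor-free graph has a tree decomposition in which every adhesion set has at most $\kappa(h)$ vertices and every torso is $\kappa(h)$-almost-embeddable.
\end{proposition}

\section{Coloring along a Tree Decomposition.}\label{sec:glue}

In this section $\Gamma$ is an arbitrary graph. We show that colorings of the surroundings of the bags can be combined into one coloring with no loss in diameter.

\begin{lemma}\label{lem:glue}
Let $k\ge0$ and $r\ge1$ be integers, let $U\subseteq V(\Gamma)$, and let $(T,\chi)$ be a tree decomposition of $\Gamma[U]$ such that
\begin{enumerate}
\item[(i)] every adhesion set is $(k,r)$-coverable in $\Gamma$, and
\item[(ii)] for every node $t$, the set $N^{2r}_\Gamma[\chi(t)]$ is $(m,c)$-colorable in $\Gamma$.
\end{enumerate}
Then $U$ is $(2m(k+1),c)$-colorable in $\Gamma$.
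\end{lemma}

\noindent\textbf{Proof Overview:} We cut $T$ into subtrees in each of which every bag meets the topmost bag. We spend $2m$ colors on the vertices close to these topmost bags. This makes the subtrees independent of one another, and it removes a whole ball from every adhesion set inside them.

\begin{proof}
We use induction on $k$. Root $T$, and for $v\in U$ let $\tp(v)$ be the node closest to the root whose bag contains $v$. If $xy$ is an edge of $\Gamma[U]$, then one of $\tp(x),\tp(y)$ is an ancestor of the other, possibly equal to it, and the bag of the lower one contains both $x$ and $y$.

We define \defn{leaders} and their \defn{slabs} from the root down. The root is a leader. The slab $\Sigma_t$ of a leader $t$ consists of $t$ and all descendants $u$ of $t$ with $\chi(u)\cap\chi(t)\ne\emptyset$. It is a subtree with root $t$. Every node outside $\Sigma_t$ whose parent is in $\Sigma_t$ is a leader, called a \defn{successor} of $t$. The slabs partition $V(T)$, and the successor relation makes the set of leaders a rooted tree. For a leader $t$, put
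\[
W_t=\{v\in U:\tp(v)\in\Sigma_t\},\qquad Z_t=W_t\cap N_\Gamma^{2r}[\chi(t)],\qquad U_t=W_t\setminus Z_t .
\]
The sets $W_t$ partition $U$.

\begin{claim}\label{clm:edges}
Let $xy$ be an edge of $\Gamma$ with $x\in W_s$, $y\in W_t$ and $s\ne t$, named so that $\tp(x)$ is an ancestor of $\tp(y)$. Then $t$ is a successor of $s$, and $y\in Z_t$.
\end{claim}
\begin{claimproof}
The vertex $x$ lies in every bag on the path of $T$ from $\tp(x)$ to $\tp(y)$. This path starts outside $\Sigma_t$ and ends inside it, so it contains $t$ and the parent of $t$. Hence $x\in\chi(t)$, and so $y\in Z_t$. Let $s'$ be the leader whose slab contains the parent of $t$. If $s'\neq s$, then the path also contains $s'$. In that case $x\in\chi(s')\cap\chi(t)$, contradicting $t\notin\Sigma_{s'}$.
\end{claimproof}

Each $Z_t$ is $(m,c)$-colorable by (ii). By Claim~\ref{clm:edges}, the sets $Z_t$ for leaders at even depth in the tree of leaders are pairwise anticomplete, and the same holds at odd depth. So $\bigcup_t Z_t$ is $(2m,c)$-colorable.

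If $k=0$, then all adhesion sets are empty. Hence $\Sigma_t=\{t\}$ and $U_t=\emptyset$ for every leader $t$, and we are done. Assume $k\ge1$.

\begin{claim}\label{clm:drop}
For every leader $t$, the tree $\Sigma_t$ with bags $\chi(u)\cap U_t$ is a tree decomposition of $\Gamma[U_t]$ whose adhesion sets are $(k-1,r)$-coverable in $\Gamma$.
\end{claim}
\begin{claimproof}
Each $v\in U_t$ lies in the bag of $\tp(v)\in\Sigma_t$, and the nodes of $\Sigma_t$ whose bags contain $v$ form a subtree. Each edge of $\Gamma[U_t]$ lies in the bag of the lower of the two top nodes of its ends. So this is a tree decomposition.

Let $u\in\Sigma_t\setminus\{t\}$ have parent $u'$, and choose $a\in\chi(u)\cap\chi(t)$. Then $a\in\chi(u)\cap\chi(u')$. Among at most $k$ balls of radius $r$ that cover $\chi(u)\cap\chi(u')$, take one containing $a$. It is a subset of $N^{2r}_\Gamma[\chi(t)]$, and so it is disjoint from $U_t$. The other balls cover $\chi(u)\cap\chi(u')\cap U_t$.
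\end{claimproof}

The decomposition in Claim~\ref{clm:drop} inherits (ii), so by induction each $U_t$ is $(2mk,c)$-colorable. The sets $U_t$ are pairwise anticomplete by Claim~\ref{clm:edges}, so their union is $(2mk,c)$-colorable too. Together with $\bigcup_tZ_t$ this uses $2m(k+1)$ colors.
\end{proof}

\begin{corollary}\label{cor:bags}
Let $r\ge 1$. If $\Gamma[U]$ has a tree decomposition whose bags are $(k,r)$-coverable in $\Gamma$, then $U$ is $(2k(k+1),6r)$-colorable in $\Gamma$.
\end{corollary}
\begin{proof}
Each set $N^{2r}_\Gamma[\chi(t)]$ is $(k,3r)$-coverable, and hence $(k,6r)$-colorable. Apply Lemma~\ref{lem:glue}.
\end{proof}

\section{Arbitrary Root Paths on a Surface.}\label{sec:surface}

In this section we prove the following lemma. The paths in it need not be shortest paths, and they may intersect in any way.

\begin{lemma}\label{lem:surface}
Let $J$ be a graph of Euler genus at most $g$, let $z\in V(J)$, and for each $v\in V(J)$ let $Q_v$ be a path in $J$ from $v$ to $z$. Then $J$ has a tree decomposition in which each bag is contained in the union of at most $2g+13$ of the paths $Q_v$.
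\end{lemma}

We begin with the planar case.

\begin{lemma}\label{lem:planar}
If the graph $J$ in Lemma~\ref{lem:surface} is planar, then $12$ paths per bag suffice.
\end{lemma}
\begin{proof}
We may assume that $|V(J)|\ge3$ and, after adding edges, that $J$ is a triangulation of the sphere. A \defn{piece} is a non-empty connected vertex set contained in the union of at most three of the paths $Q_v$. A \defn{state} is a tuple $(R;A_1,\dots,A_s)$ with $1\le s\le3$ such that
\begin{itemize}
\item $A_1,\dots,A_s$ are disjoint, pairwise adjacent pieces, and
\item $R$ is a component of $J-(A_1\cup\dots\cup A_s)$ that does not contain $z$ and is adjacent to every $A_i$.
\end{itemize}

\begin{claim}\label{clm:piece}
For every state there is a piece $A\subseteq R$ that is adjacent to each of $A_1,\dots,A_s$.
\end{claim}
\begin{claimproof}
For $v\in R$, let $Q_v^R$ be the vertex set of the longest initial segment of $Q_v$ that lies in $R$. Since $z\notin R$, the path $Q_v$ has a next vertex, and it lies in some $A_i$. Give $v$ the label $i$. Thus $Q_v^R$ is a connected subset of $R$ that contains $v$ and is adjacent to $A_i$.

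If $s=1$, take $A=Q_v^R$ for any $v\in R$. Let $s=2$. If both labels occur in $R$, then some edge $uv$ of $J[R]$ has differently labeled ends, and we take $A=Q_u^R\cup Q_v^R$. If only one label occurs, say $1$, we take $A=Q_v^R$ for a vertex $v\in R$ with a neighbor in $A_2$.

Now let $s=3$. Add each component of $J-(A_1\cup A_2\cup A_3)$ other than $R$ to one of the pieces adjacent to it. This partitions $V(J)\setminus R$ into connected sets $A_i^+\supseteq A_i$. Give the vertices of $A_i^+$ the label $i$. Call a face \defn{rainbow} if its vertices have three different labels. A face is rainbow exactly when an odd number of its edges join labels $1$ and $2$.

As the pieces are connected and pairwise adjacent, $J$ has a cycle $C$ made of three non-empty paths, one in each $A_i$, and three edges joining them. Exactly one edge of $C$ joins labels $1$ and $2$. Sum the numbers of such edges over the faces on one side of $C$. Edges off $C$ are counted an even number of times, so that side has an odd number of rainbow faces. Hence there are two distinct rainbow faces, one on each side of $C$.

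Suppose neither of them has a vertex in $R$. Insert a new vertex in each, joined to the three vertices of that face. In the resulting planar graph, the two new vertices and $R$ are each adjacent to all of $A_1^+,A_2^+,A_3^+$. This gives a $K_{3,3}$ minor, a contradiction.

So some rainbow face $f$ has a vertex in $R$. Let $A$ be the union of the sets $Q_v^R$ over the vertices $v$ of $f$ in $R$. These vertices are pairwise adjacent, so $A$ is a piece. Fix $i$, and let $v$ be the vertex of $f$ with label $i$. If $v\in R$, then $Q_v^R$ is adjacent to $A_i$. Otherwise $v$ has a neighbor in $A\subseteq R$, so $v$ lies in $A_i$ itself. In both cases $A$ is adjacent to $A_i$.
\end{claimproof}

We now show by induction on $|R|$ that, for every state, $J[R\cup A_1\cup\dots\cup A_s]$ has a tree decomposition in which each bag is a union of at most four pieces and some bag contains $A_1\cup\dots\cup A_s$. Take $A$ from Claim~\ref{clm:piece}, and create a node with bag $A\cup A_1\cup\dots\cup A_s$. Let $R'$ be a component of $J[R\setminus A]$. It is adjacent to $A$. The pieces $A,A_1,\dots,A_s$ are pairwise adjacent and $J$ has no $K_5$ minor, so $R'$ is adjacent to at most three of them. Hence $R'$ forms a state together with the pieces adjacent to it. Apply the induction hypothesis to this state, and join the new node to a node whose bag contains those pieces. Doing so for every $R'$ gives the required decomposition.

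Finally, apply this to the states $(R;\{z\})$ for all components $R$ of $J-z$, and join the resulting decompositions at bags containing $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surface}]
The graph $J$ is connected, so it has a cellular embedding in a surface $\Sigma$ of Euler genus $g'\le g$; see~\cite{MT}. The vector space $H_1(\Sigma;\mathbb Z_2)$ has dimension $g'$ and is spanned by the classes of the cycles of $J$. For an edge $uv$, let $C_{uv}$ be the sum modulo $2$ of $E(Q_u)$, $\{uv\}$ and $E(Q_v)$. This is an element of the cycle space. Each cycle of $J$ is the sum of the sets $C_{uv}$ over its edges, because every path occurs twice in that sum. So there are $g'$ edges $uv$ for which the classes of $C_{uv}$ form a basis. Let $X$ be the union of $Q_z$, these edges, and the paths $Q_u,Q_v$ at their ends. Then $X$ is connected, its vertices lie on at most $2g+1$ of the paths, and its cycles span $H_1(\Sigma;\mathbb Z_2)$.

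We claim that contracting $V(X)$ to one vertex makes $J$ planar. Let $X'$ consist of a spanning tree of $X$ and $g'$ further edges of $X$ whose fundamental cycles form a basis of $H_1(\Sigma;\mathbb Z_2)$. No non-zero element of the cycle space of $X'$ is null-homologous. If $X'$ had two or more faces, the boundary modulo $2$ of one of them would be such an element. So $X'$ has one face. The Euler characteristic of $X'$ is $1-g'$ and that of $\Sigma$ is $2-g'$. Hence the face has Euler characteristic $1$, and is an open disc. Collapsing $X'$ to a point therefore turns $\Sigma$ into a sphere, and the claim follows.

Apply Lemma~\ref{lem:planar} to the contracted graph, with the new vertex as the root and with each $Q_v$ stopped at its first vertex in $X$. Then delete the new vertex and add $V(X)$ to every bag.
\end{proof}

\section{Almost-Embeddable Hosts.}\label{sec:almost}

In this section we color point graphs over almost-embeddable hosts. For a positive integer $k$, put
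\[
K(k)=(6k+13)(k+1)\qquad\text{and}\qquad m(k)=4K(k)\bigl(K(k)+1\bigr)+k .
\]

\begin{theorem}\label{thm:almost}
Let $\Gamma$ be the point graph of a region system $\calr$ on a $k$-almost-embeddable graph $F$. Then $V(F)$ is $(m(k),18)$-colorable in $\Gamma$.
\end{theorem}

\noindent\textbf{Proof Overview:} The neighbors of the apices get their own colors. We layer the rest by distance in $\Gamma$. A shortest chain of regions to the root contains a path of $F$, which meets three consecutive layers inside a single small ball. We stop this path at the first vortex it reaches and apply Lemma~\ref{lem:surface}. The vortices are then put back as in~\cite{Grohe,DMW}. In each layer this gives a tree decomposition to which Corollary~\ref{cor:bags} applies.

\begin{proof}
Write $K=K(k)$, and let $A$ be the set of apices. The set $N_\Gamma[A]$ is $(k,2)$-colorable. Let $\Gamma'$ be the point graph of the system on $F-A$ formed by the regions disjoint from $A$. Then $\Gamma'$ is a subgraph of $\Gamma$, and the two graphs have the same edges among the vertices outside $N_\Gamma[A]$. So it suffices to show that $V(F)\setminus A$ is $(4K(K+1),18)$-colorable in $\Gamma'$. We may therefore assume that $A=\emptyset$, and aim for $4K(K+1)$ colors.

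It is enough to color the vertex set $V'$ of one component of $\Gamma$. Every region that meets $V'$ is contained in $V'$. Fix $o\in V'$. Let $L_i$ be the set of vertices at distance exactly $i$ from $o$ in $\Gamma$, with $L_{-1}=\emptyset$, and put $Y_i=L_{i-1}\cup L_i\cup L_{i+1}$ for $i\ge0$.

\begin{claim}\label{clm:paths}
For each $v\in V'$ there is a path $P_v$ in $F[V']$ from $v$ to $o$ such that $V(P_v)\cap Y_i$ is $(1,2)$-coverable in $\Gamma$ for every $i$.
\end{claim}
\begin{claimproof}
This is clear for $v=o$. Otherwise let $v=v_a,v_{a-1},\dots,v_0=o$ be a shortest path in $\Gamma$, and let $R_j$ be a region containing $v_j$ and $v_{j-1}$. Let $P_v$ be a path from $v$ to $o$ in $F[R_1\cup\dots\cup R_a]$. Each vertex of $R_j$ is within distance $1$ of both $v_j$ and $v_{j-1}$, so $R_j\subseteq L_{j-1}\cup L_j$. Thus $R_j$ meets $Y_i$ only if $i-1\le j\le i+2$. If $a\ge i$, each such $R_j$ contains one of $v_{i-1},v_i,v_{i+1}$, and so lies in $N^2_\Gamma[v_i]$. If $a<i$, the only possibility is $j=a$, and $R_a\subseteq N_\Gamma[v]$.
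\end{claimproof}

Let $F_0,\dots,F_b$ and the bags $X_x$ be as in the definition of almost-embeddable. Let $W$ be the set of vertices of $F_0$ that belong to a vortex.

\begin{claim}\label{clm:td}
The graph $F[V']$ has a tree decomposition $(T,\chi)$ such that $\chi(t)\cap Y_i$ is $(K,2)$-coverable in $\Gamma$ for all $t$ and $i$.
\end{claim}
\begin{claimproof}
Let $W^*=W\cup(\{o\}\cap V(F_0))$. Build a graph $J$ from the subgraph of $F_0$ induced by $(V'\cap V(F_0))\cup W$ as follows. For each vortex, with boundary vertices $x_1,\dots,x_\ell$, add the edges $x_jx_{j+1}$ for $j<\ell$. Then add a new vertex $z$ adjacent to all of $W^*$.

The Euler genus of $J$ is at most $3k$. Indeed, draw the edges $x_jx_{j+1}$ along the boundaries of the discs. Put a copy of $z$ inside each disc, and one more copy next to $o$ if $o\in V(F_0)\setminus W$. There are at most $k+1$ copies, and they can be identified by adding at most $k$ handles.

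We choose a path $Q_v$ in $J$ from each vertex $v$ to $z$. The path $Q_z$ is trivial, and for $v\in W^*$ the path $Q_v$ is the edge $vz$. Any other vertex $v$ is in $V'\cap V(F_0)$. Follow $P_v$ up to its first vertex in $W^*$, and then step to $z$. This is well defined: every edge of $F$ at a vertex of $V(F_0)\setminus W$ belongs to $F_0$, so $P_v$ stays in $F_0$ until it reaches $W$ or $o$. Each $Q_v$ has at most one vertex in $W$, and its vertices outside $W\cup\{z\}$, if any, lie on $P_v$.

By Lemma~\ref{lem:surface}, $J$ has a tree decomposition $(T,\chi_J)$ in which each bag is contained in the union of at most $6k+13$ of the paths $Q_v$. Define
\[
\chi(t)\ =\ V'\cap\Bigl(\chi_J(t)\ \cup\bigcup_{x\in\chi_J(t)\cap W}X_x\Bigr).
\]
Every edge of $F[V']$ lies in $J$ or inside some $X_x$, and hence in a bag. A vertex of $V'$ that is in no vortex occurs at the same nodes as before. For a vertex $v\in V'$ in a vortex, the set $\{x\in W:v\in X_x\}$ is non-empty and connected in $J$, and it contains $v$ if $v\in W$. So $v\in\chi(t)$ exactly when $\chi_J(t)$ meets this set, and these nodes form a subtree. Thus $(T,\chi)$ is a tree decomposition of $F[V']$.

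Each of the at most $6k+13$ paths that cover $\chi_J(t)$ contributes to $\chi(t)$ a subset of one path $P_v$ and at most $k$ further vertices. Claim~\ref{clm:paths} now gives the bound $K=(6k+13)(k+1)$.
\end{claimproof}

The graph $\Gamma[V']$ is the point graph of a region system on $F[V']$. By Lemma~\ref{lem:lift}, the sets $N_\Gamma[\chi(t)]\cap L_i$ are the bags of a tree decomposition of $\Gamma[L_i]$. Each is contained in $N_\Gamma[\chi(t)\cap Y_i]$, and so is $(K,3)$-coverable by Claim~\ref{clm:td}. By Corollary~\ref{cor:bags}, $L_i$ is $(2K(K+1),18)$-colorable. Distinct layers whose indices have the same parity are anticomplete in $\Gamma$, so $V'$ is $(4K(K+1),18)$-colorable.
\end{proof}

\section{Proof of the Coloring Theorem.}\label{sec:main}

We first pass from almost-embeddable hosts to minor-free hosts, and then introduce the weights. With $\kappa$ as in Proposition~\ref{prop:gmst}, define the polynomial
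\[
p(h)=2\,m(\kappa(h))\,\bigl(\kappa(h)+1\bigr).
\]

\begin{lemma}\label{lem:minorfree}
Let $\Gamma$ be the point graph of a region system on a $K_h$-minor-free graph $F$. Then $V(F)$ is $(p(h),150)$-colorable in $\Gamma$.
\end{lemma}
\begin{proof}
Let $k=\kappa(h)$, and let $(T,\chi)$ be the decomposition of $F$ given by Proposition~\ref{prop:gmst}. By Lemma~\ref{lem:lift}, $(T,\chi^+)$ is a tree decomposition of $\Gamma$ whose adhesion sets are $(k,1)$-coverable. We apply Lemma~\ref{lem:glue} to it with $r=1$. Since $N^2_\Gamma[\chi^+(t)]=N^3_\Gamma[\chi(t)]$, it remains to show that $N_\Gamma^3[\chi(t)]$ is $(m(k),150)$-colorable for every node $t$.

Balls of $\Gamma$ are connected in $F$. Hence the non-empty sets $N^4_\Gamma[x]\cap\chi(t)$, for $x\in V(F)$, form a region system on the torso at $t$. Let $\Gamma_t$ be its point graph. Two distinct vertices of $\chi(t)$ are adjacent in $\Gamma_t$ if and only if their distance in $\Gamma$ is at most $8$. By Theorem~\ref{thm:almost}, $\chi(t)$ has an $(m(k),18)$-coloring in $\Gamma_t$.

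For each $y\in N^3_\Gamma[\chi(t)]$, choose $\pi(y)\in\chi(t)$ with $\dist_\Gamma(y,\pi(y))\le3$, and give $y$ the color of $\pi(y)$. If $y,y'$ are adjacent in $\Gamma$, then $\dist_\Gamma(\pi(y),\pi(y'))\le7$, so $\pi(y)$ and $\pi(y')$ are equal or adjacent in $\Gamma_t$. Hence $\pi$ maps each monochromatic component into a monochromatic component of $\Gamma_t$. Any two vertices of the former are therefore at distance at most $3+8\cdot18+3=150$ in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Let $(R_v)_{v\in V(G)}$ represent $G$ over a $K_h$-minor-free graph $F$. Distances and balls in $G$ refer to $d_w$. Call $v$ \defn{light} if $w(v)\le2\rho$. A vertex that is not light is at distance more than $\rho$ from every other vertex. It forms a $\rho$-cluster by itself under any coloring, so we color it arbitrarily.

For a light vertex $v$, the ball $B(v,\rho)$ consists of light vertices and is connected in $G$. Hence
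\[
R^*_v=\bigcup_{u\in B(v,\rho)}R_u
\]
is connected in $F$. Let $\Gamma$ be the point graph of the region system $\{R_v^*:v\text{ light}\}$, and color $V(F)$ as in Lemma~\ref{lem:minorfree}. For each light $v$, choose $x_v\in R_v$ and give $v$ the color of $x_v$.

If $u,v$ are light and $d_w(u,v)\le\rho$, then $x_u,x_v\in R_v^*$, so $x_u$ and $x_v$ are equal or adjacent in $\Gamma$. Consequently, if light vertices $u,v$ lie in the same $\rho$-cluster of a color class, then $\dist_\Gamma(x_u,x_v)\le150$. There is then a sequence $u=u_0,u_1,\dots,u_j=v$ of light vertices, with $j\le151$, in which $R^*_{u_{i-1}}$ meets $R^*_{u_i}$ for each $i$.

Suppose $R_a^*$ meets $R_b^*$. Then there are $a'\in B(a,\rho)$ and $b'\in B(b,\rho)$ that are equal or adjacent in $G$. Both are light, so $d_w(a',b')\le2\rho$, and thus $d_w(a,b)\le4\rho$. It follows that $d_w(u,v)\le151\cdot4\rho=604\rho$.
\end{proof}

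\section{From Colorings to Padded Decompositions.}\label{sec:padded}

A closely related reduction, from sparse covers to padded decompositions, appears in~\cite{CF}. For colorings there is a short direct proof. It applies the random partition of C\u{a}linescu, Karloff, and Rabani~\cite{CKR} to the color classes, and follows the analysis of Mendel and Naor~\cite{MN}.

\begin{lemma}\label{lem:ckr}
Let $(X,d)$ be a finite metric space colored with $m$ colors so that every $\rho$-cluster of every color class has diameter at most $C\rho$. Then $X$ has a
$\bigl(8(C+1)\ln m,\ \tfrac1{4(C+1)},\ (C+1)\rho\bigr)$-padded decomposition.
\end{lemma}
\begin{proof}
Choose a uniformly random order of the colors and, independently, a uniformly random $r\in[\rho/4,\rho/2]$. For $y\in X$, take the first color that appears in $B(y,r)$. The points of that color in $B(y,r)$ are pairwise at distance at most $\rho$, so they lie in one $\rho$-cluster. Assign $y$ to that cluster. The points assigned to a cluster form a part of $\calp$, and its diameter is at most $C\rho+2r\le(C+1)\rho$.

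Fix $x\in X$ and $0\le\tau\le\rho/4$. For $s\ge0$, let $f(s)$ be the number of colors that appear in $B(x,s)$, so that $1\le f(s)\le m$. Suppose that the first of the colors appearing in $B(x,r+\tau)$ is the color of a point $a\in B(x,r-\tau)$. Every $y\in B(x,\tau)$ satisfies $a\in B(y,r)\subseteq B(x,r+\tau)$, and so is assigned to the cluster of $a$. Given $r$, this event has probability $f(r-\tau)/f(r+\tau)$. Furthermore,
\[
\int_{\rho/4}^{\rho/2}\ln\frac{f(r+\tau)}{f(r-\tau)}\,dr
\ =\ \int_{\rho/2-\tau}^{\rho/2+\tau}\ln f(s)\,ds-\int_{\rho/4-\tau}^{\rho/4+\tau}\ln f(s)\,ds
\ \le\ 2\tau\ln m .
\]
By Jensen's inequality, $\Pr[B(x,\tau)\subseteq\calp(x)]\ge e^{-8\tau\ln m/\rho}$. Now put $\tau=\gamma(C+1)\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padded}]
Given $\Delta>0$, put $\rho=\Delta/1209$ and color $G$ as in Theorem~\ref{thm:coloring}. Since $d_w\le\bar d_w\le2d_w$, in either metric every $\rho$-cluster of a color class has diameter at most $1208\rho$. Lemma~\ref{lem:ckr} gives a $(\beta,\delta,\Delta)$-padded decomposition with $\beta=9672\ln p(h)=O(\log h)$ and $\delta=1/4836$.
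\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
Let $\beta,\delta$ be as in Theorem~\ref{thm:padded}. For the first part, let $w$ be a fractional vertex multicut. Every listed pair is at $d_w$-distance at least $1/2$. Take a $(\beta,\delta,1/3)$-padded decomposition $\calp$ of $d_w$, and let $S$ be the set of vertices $v$ with $B(v,w(v))\not\subseteq\calp(v)$. If an edge $uv$ joins different parts and $w(u)\le w(v)$, then $d_w(u,v)\le w(v)$, so $v\in S$. Hence $S$ is a vertex multicut. If $3w(v)\le\delta$, then $\Pr[v\in S]\le3\beta w(v)$. Otherwise $\Pr[v\in S]\le1<3w(v)/\delta$. So the expected cost of $S$ is $O(\log h)$ times the cost of $w$.

For the second part we use a theorem of Krauthgamer, Lee, Mendel, and Naor~\cite{KLMN}. Suppose that an $n$-point metric space has, for every $\Delta$, a random partition into parts of diameter at most $\Delta$ that leaves each ball of radius $\Delta/\alpha$ uncut with probability at least $1/2$. Their theorem embeds it into Euclidean space with distortion $O(\sqrt{\alpha\log n})$. By Theorem~\ref{thm:padded} we may take $\alpha=\max\{\beta/\ln2,1/\delta\}=O(\log h)$.
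\end{proof}

Finally, the usual expander example (see~\cite{Bartal}) shows that Theorem~\ref{thm:padded} is tight.

\begin{proposition}\label{prop:lower}
For every fixed $\delta>0$ and all sufficiently large $h$, there is a region intersection graph over a $K_h$-minor-free graph whose metric $d_w$, with unit weights, is $(\beta,\delta)$-decomposable only if $\beta=\Omega(\log h)$.
\end{proposition}
\begin{proof}
There is an absolute constant $\varepsilon>0$ such that, for large $h$, some connected cubic graph $G$ on $n$ vertices, with $h/2\le n<h$, has the following property. Every set $S$ of at most $n/2$ vertices contains at least $\varepsilon|S|$ vertices with a neighbor outside $S$. The graph $G$ is a region intersection graph over its own $1$-subdivision, which has no $K_h$ minor.

Let $\Delta=\frac12\log_2n$. A set of diameter at most $\Delta$ has at most $3\sqrt n\le n/2$ vertices. So in any random partition into such sets, some ball of radius $1$ is cut with probability at least $\varepsilon$. Since $1/\Delta\le\delta$ for large $h$, we get $e^{-\beta/\Delta}\le1-\varepsilon$, and hence $\beta\ge\varepsilon\Delta$.
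\end{proof}

\section{Conclusion}\label{sec:conclusion}

Vertex-weighted region intersection graphs over $K_h$-minor-free hosts have padding parameter $\Theta(\log h)$ with $\delta$ an absolute constant. In particular, the decomposition theorem claimed by Lee holds as stated.

The conjecture of~\cite{DRSW} for all graphs excluding the $1$-subdivision of $K_h$ as an induced minor is still open. Lemmas~\ref{lem:glue} and~\ref{lem:ckr} make no use of a host, so what is missing for that class is a substitute for Proposition~\ref{prop:gmst} and Theorem~\ref{thm:almost}. It would also be good to have a proof of Theorem~\ref{thm:coloring} that avoids the structure theorem, which is responsible for the large degree of the polynomial $p$.

\end{document}
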